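# Ultrapowers Can Create Subfactors Of Index Two

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* Primary 46L37, 46M07. Secondary 03C20, 46L36.

**Abstract.** In §1 we attach a II₁ factor to every infinite structure with five binary relations, and show that its outer automorphism group is the automorphism group of the structure. In §2 we apply this to structures built from trees. We obtain in ZFC a II₁ factor which has no subfactor of index 2, although each of its ultrapowers by a free ultrafilter on $\omega$ has one. This answers a question of S. Kunnawalkam Elayavalli in [KE]. We also give a separable example. It works for every free ultrafilter on $\omega$ under CH, and for a suitable ultrafilter on a larger set in ZFC.

## 0. Introduction

Throughout, $N^{\mathcal U}$ is the tracial ultrapower of a II₁ factor $N$, and *separable* means having separable predual.

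An ultraproduct of index 2 subfactors of $N$ is an index 2 subfactor of $N^{\mathcal U}$. Problem 38 of [KE] asks whether the converse holds up to isomorphism. That is, it asks whether the following statement $(*)$ is true.

> For every II₁ factor $N$ and every free ultrafilter $\mathcal U$ on $\omega$, each index 2 subfactor of $N^{\mathcal U}$ is isomorphic to an ultraproduct $\prod_{\mathcal U}N_n$ of index 2 subfactors $N_n\subseteq N$.

The problem makes no separability assumption. By Goldman's theorem (see [G], [J]), the index 2 subfactors of a II₁ factor are exactly the fixed point algebras of its outer automorphisms of order 2. So $(*)$ fails if every automorphism of $N$ is inner while $N^{\mathcal U}$ has an outer automorphism of order 2.

Factors with only inner automorphisms were first constructed by Ioana, Peterson and Popa [IPP]. Popa and Vaes [PV1], [PV3] computed the outer automorphism groups of many generalized Bernoulli crossed products, and realized large classes of groups in this way. These results say nothing about automorphisms of an ultrapower that do not come from automorphisms of the factor.

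The closest earlier result we know is due to Farah and Hirshberg [FH]. Assuming Jensen's $\diamondsuit$, they built a hyperfinite II₁ factor of density $\aleph_1$ with only inner automorphisms. It is elementarily equivalent to the separable hyperfinite factor $R$, and $\diamondsuit$ implies CH, so its ultrapowers over $\omega$ are isomorphic to $R^{\mathcal U}$ (see [FHS]). One can therefore deduce from their theorem that $(*)$ fails under $\diamondsuit$. This gives neither a counterexample in ZFC nor a separable one.

We prove that $(*)$ is false in ZFC. More precisely, let $\Lambda$ be any nontrivial countable group. An action of $\Lambda$ is *outer* if every $g\ne1$ acts by an outer automorphism. We construct two II₁ factors, each having only inner automorphisms.

- The first has density $\aleph_1$. Its ultrapower by any free ultrafilter on $\omega$ carries an outer action of $\Lambda$ (Application 1).
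- The second is separable. Its ultrapower by a free ultrafilter $\mathcal U$ on $\omega$ carries an outer action of $\Lambda$ whenever $\omega^\omega/\mathcal U$ has cofinality $\aleph_1$, and so for all such ultrafilters under CH (Application 2). In ZFC the same is true for some ultrafilter on a set of size $2^{\aleph_0}$ (Application 3).

We do not know whether ZFC alone gives a separable counterexample with an ultrafilter on $\omega$.

The computation in §1 follows the method of [PV1]. We claim no novelty for the list of groups that it realizes. What we need is a construction that respects substructures and works in every cardinality. In §2 we use it to make the automorphisms of a factor correspond to the branches of a tree. A tree without a cofinal branch can acquire one in an ultrapower, and the new branch then acts on the ultrapower of the factor.

We follow [CK] for model theory and [Ku] for trees.

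## 1. Characterization of the automorphisms

A *diagram* is a set $S$ with at least three elements, together with five irreflexive binary relations $R_1,\dots,R_5$. An *embedding* of diagrams is an injection that preserves each $R_r$ and its complement.

Let $A$ be the alternating group on five letters. Fix $x,y\in A$ of orders 2 and 3 such that $z=xy$ has order 5. Then $x$ and $y$ generate $A$ and do not commute. Fix also $c_1,\dots,c_5\in A$ of order 5 with $c_r\neq c_s^{\pm1}$ for $r\ne s$.

For a diagram $S$, let $K_S$ be the free product of copies $A_v$ of $A$, $v\in S$. Write $a_v$ for the copy of $a\in A$ in $A_v$. Let $W_S\subseteq K_S$ consist of the words
$$x_vy_w\ \text{ and }\ z_vy_w\quad(v\neq w),\qquad\qquad x_v(c_r)_w\quad((v,w)\in R_r).$$
The two letters of such a word have different orders, and the pair of orders tells which of the three kinds it is.

We use the following standard facts (see [MKS, §4.1] and [Se]). Every finite subgroup of $K_S$ is conjugate into some $A_v$. Two cyclically reduced words of length at least 2 are conjugate only if one is a cyclic permutation of the other. The centralizer of a nontrivial element is finite or infinite cyclic. The group $K_S$ is perfect and nonamenable, and its nontrivial conjugacy classes are infinite.

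**Lemma 1.** *Let $p,q\in W_S$ and $k\in K_S$. If $kp^mk^{-1}=q^n$ with $m,n\ne0$, then $p=q$ and $k\in\langle p\rangle$.*

**Proof:** Compare cyclically reduced forms. We get $|m|=|n|$. The letters of $p$ are the letters of $q$ if $mn>0$, and their inverses if $mn<0$. The second case is impossible, because $y\ne y^{-1}$ and $c_r\ne c_s^{-1}$ for all $r,s$. So $p=q$ and $m=n$.

Thus $k$ lies in the centralizer of $p^m$, which is infinite cyclic and contains $p$. Since $p$ is cyclically reduced of length 2, it is not a proper power. Hence it generates this centralizer. $\square$

Every automorphism $\sigma$ of $S$ gives an automorphism $a_v\mapsto a_{\sigma v}$ of $K_S$, which we also call $\sigma$.

**Lemma 2.** *Let $\varphi$ be an automorphism of $K_S$ that permutes the conjugacy classes of the subgroups $\langle p\rangle$, $p\in W_S$. Then $\varphi=\operatorname{Ad}(g)\circ\sigma$ for some $g\in K_S$ and $\sigma\in\operatorname{Aut}(S)$.*

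**Proof:** Since $\varphi$ permutes the conjugacy classes of maximal finite subgroups, there are a permutation $\sigma$ of $S$ and elements $g_v$ with $\varphi(A_v)=g_vA_{\sigma v}g_v^{-1}$.

Consider the Bass–Serre tree whose vertices are the elements $g\in K_S$ and the cosets $gA_v$, with $g$ joined to each $gA_v$. A nontrivial element of $\varphi(A_v)$ fixes only the vertex $P_v=g_vA_{\sigma v}$. So for $v\ne w$ the element $\varphi(x_v)\varphi(y_w)$ has translation length $2d(P_v,P_w)$. By hypothesis it is conjugate to $q^{\pm1}$ for some $q\in W_S$, and $q$ has translation length 4. Hence $d(P_v,P_w)=2$.

Vertices of a tree that are pairwise at distance 2 have a common neighbour. So there is one $g\in K_S$ with $P_v=gA_{\sigma v}$ for all $v$. Replacing $\varphi$ by $\operatorname{Ad}(g^{-1})\circ\varphi$, we may assume that
$$\varphi(a_v)=\alpha_v(a)_{\sigma v},\qquad \alpha_v\in\operatorname{Aut}(A).$$

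For $p\in W_S$, the letters of $\varphi(p)$ are now the letters of some $q\in W_S$, or their inverses. Orders are preserved, so $q$ is of the same kind as $p$. The words $x_vy_w$ give $\alpha_v(x)=x$ and $\alpha_w(y)=y^{\epsilon_w}$ with $\epsilon_w=\pm1$. The words $z_vy_w$ then give $\alpha_v(z)=z^{\epsilon_w}$ for all $v\neq w$.

As $|S|\ge3$, all the $\epsilon_w$ are equal. If they were $-1$, we would have $xy^{-1}=\alpha_v(z)=z^{-1}=y^{-1}x$, which is false. Hence every $\alpha_v$ is the identity.

Finally, the words $x_v(c_r)_w$ show that $\sigma$ maps $R_r$ into $R_r$. The same applies to $\sigma^{-1}$. So $\sigma\in\operatorname{Aut}(S)$. $\square$

We can now define the factors. Let $K_S$ act on the disjoint union
$$J_S=\bigsqcup_{p\in W_S}K_S/\langle p\rangle .$$
All orbits are infinite and all stabilizers are infinite cyclic. By Lemma 1, the stabilizers of two different points intersect trivially.

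Let $S_0$ be the three-element diagram in which $R_1$ is a strict linear order and the other relations are empty. It has no nontrivial automorphism. Write $K_0=K_{S_0}$ and $J_0=J_{S_0}$, and let
$$G_S=K_S\times K_0\quad\text{act on}\quad I_S=J_S\times J_0 .$$
This action has the following properties.

1. The orbits of $K_S$ and the orbits of $K_0$ are infinite.
2. The stabilizer $\operatorname{Stab}(i)$ of $i\in I_S$ is isomorphic to $\mathbb Z^2$, and its orbits on $I_S\setminus\{i\}$ are infinite.
3. Every $g\neq1$ moves infinitely many points.

Give $X_S=\{0,1\}^{I_S}$ the product measure in which each coordinate equals 1 with probability $1/3$. Let
$$N_S=L^\infty(X_S)\rtimes G_S .$$
It is generated by the canonical unitaries $u_g$ and the coordinate projections $e_i$. These satisfy $u_ge_iu_g^*=e_{gi}$ and $\tau(e_i)=1/3$. By (3) the action on $X_S$ is essentially free.

Let $\hat e_i$ be $e_i$ centered and normalized in $L^2$. The group $G_S$ permutes the orthonormal basis of $L^2(X_S)$ formed by the finite products of distinct $\hat e_i$. This gives one more property.

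4. A function invariant under a subgroup $\Gamma\le G_S$ depends only on the coordinates whose $\Gamma$-orbits are finite.

An embedding $\sigma:S'\to S$ induces compatible injections $G_{S'}\to G_S$ and $I_{S'}\to I_S$, which are the identity on $K_0$ and on the $J_0$-coordinate. So it induces a trace-preserving embedding
$$\theta_\sigma:N_{S'}\to N_S,\qquad \theta_\sigma(u_g)=u_{\sigma g},\quad \theta_\sigma(e_i)=e_{\sigma i}.$$
This assignment respects composition. When $S'\subseteq S$ we regard $N_{S'}$ as a subalgebra of $N_S$.

**Main Theorem.** *For every infinite diagram $S$, the algebra $N_S$ is a II₁ factor, and $\sigma\mapsto\theta_\sigma$ induces an isomorphism from $\operatorname{Aut}(S)$ onto $\operatorname{Out}(N_S)$.*

Theorem 1 gives factoriality and injectivity, and Theorem 2 gives surjectivity.

**Theorem 1.** *Let $\sigma,\sigma':S'\to S$ be embeddings of diagrams. Suppose that $0\ne u\in N_S$ satisfies $\theta_\sigma(a)u=u\theta_{\sigma'}(a)$ for all $a\in N_{S'}$. Then $\sigma=\sigma'$ and $u$ is a scalar.*

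**Proof:** Write $u=\sum_g b_gu_g$ with $b_g\in L^\infty(X_S)$. Since $u$ commutes with $u_h$ for $h\in K_0$, we have $b_{hgh^{-1}}=h\cdot b_g$. The norms $\|b_g\|_2$ are square summable, and the nontrivial conjugacy classes of $K_0$ are infinite. So $b_g=0$ unless $g\in K_S$. For $g\in K_S$ the function $b_g$ is $K_0$-invariant, hence constant by (1) and (4).

Fix $g$ with $b_g\ne0$. The equation $e_{\sigma i}u=ue_{\sigma'i}$ gives $\sigma i=g\sigma'i$ for all $i\in I_{S'}$. Take $i=(\langle p\rangle,j_0)$ with $p\in W_{S'}$ and $j_0\in J_0$. Then the points $\langle\sigma p\rangle$ and $g\langle\sigma'p\rangle$ of $J_S$ coincide. So $\sigma p=\sigma'p$ and $g\in\langle\sigma p\rangle$.

The words $p=x_vy_w$ show that $\sigma=\sigma'$. Using two different words and Lemma 1, we get $g=1$. $\square$

**Remark:** Theorem 1 applies to finite diagrams too. For every diagram $S$, therefore, $N_S$ is a II₁ factor, and $\theta_\sigma$ is outer whenever $\sigma\in\operatorname{Aut}(S)$ is not the identity.

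For the converse we need two published rigidity theorems.

*Fact A* (Popa and Vaes [PV2, Theorem 1.3]). Let $G$ be a finite direct product of countable groups that are nonamenable, weakly amenable and bi-exact. For every free ergodic probability measure preserving action of $G$ on $X$, each Cartan subalgebra of $L^\infty(X)\rtimes G$ is unitarily conjugate to $L^\infty(X)$.

*Fact B* (Popa [P2, Theorem 1.1]). Let $G=H\times H'$ be countable, with $H$ nonamenable. Let $G$ act on a countable set $I$ with amenable stabilizers and with infinite $H'$-orbits. Let $X_0$ be a standard probability space. Then every measurable cocycle for the action of $G$ on $X_0^I$, with values in a countable group or in $\mathbb T$, is cohomologous to a homomorphism.

Popa's theorem is stated for $s$-malleable actions in which $H$ has stable spectral gap and $H'$ is weakly mixing, and for their relatively weakly mixing quotients. The space $X_0^I$ is such a quotient of $(X_0\times[0,1])^I$.

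Both facts apply to $G_S$ and $X_S$ when $S$ is countable. For Fact B, use (1) and (2). For Fact A, note that $K_S$ and $K_0$ embed in the hyperbolic group $A*\mathbb Z$. Hyperbolic groups are weakly amenable and bi-exact, and both properties pass to subgroups (see [BO], [PV2]).

**Theorem 2.** *Let $S$ be an infinite diagram and let $\theta$ be an automorphism of $N_S$. Then $\theta=\operatorname{Ad}(u)\circ\theta_\sigma$ for some unitary $u\in N_S$ and some $\sigma\in\operatorname{Aut}(S)$.*

**Proof:** Assume first that $S$ is countable, and write $G,I,X$ for $G_S,I_S,X_S$. We are free to compose $\theta$ with inner automorphisms and with the automorphisms $\theta_\sigma$.

By Fact A we may assume that $\theta(L^\infty(X))=L^\infty(X)$. Then $\theta(f)=f\circ\Delta^{-1}$ for a measure preserving automorphism $\Delta$ of $X$ that maps orbits onto orbits (see [FM]).

**Claim 1:** We may assume that $\Delta(g\xi)=\varphi(g)\Delta(\xi)$ for some $\varphi\in\operatorname{Aut}(G)$.

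Proof of Claim: This is the usual passage from cocycle superrigidity to orbit equivalence superrigidity (see [P1]). Define a cocycle $c$ by $\Delta(g\xi)=c(g,\xi)\Delta(\xi)$. By Fact B,
$$c(g,\xi)=f(g\xi)^{-1}\varphi(g)f(\xi)$$
for a homomorphism $\varphi:G\to G$ and a measurable $f:X\to G$. Put $\Delta'(\xi)=f(\xi)\Delta(\xi)$. Then $\Delta'(g\xi)=\varphi(g)\Delta'(\xi)$. In the rest of this proof we discard null sets.

Choose a set $Y$ of positive measure on which $f$ is constant. Then $\Delta'$ is injective on $Y$. By freeness, the translates of $Y$ by the elements of $\ker\varphi$ are pairwise disjoint. So $\ker\varphi$ is a finite normal subgroup of $G$, and hence trivial.

If $\Delta'(\xi)=\Delta'(\eta)$, then $\eta=g\xi$ for some $g$. Freeness gives $\varphi(g)=1$, so $\eta=\xi$. Thus $\Delta'$ is injective. It is piecewise measure preserving, so it is an automorphism of $X$.

Given $h\in G$, we have $h\Delta'(\xi)=\Delta'(\eta)$ for some $\eta$, and again $\eta=g\xi$ for some $g$. Hence $h=\varphi(g)$, and $\varphi$ is onto.

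Finally, $\Delta'\Delta^{-1}$ belongs to the full group of the action, so it is implemented by a unitary normalizing $L^\infty(X)$. Composing $\theta$ with the corresponding inner automorphism replaces $\Delta$ by $\Delta'$. This proves Claim 1.

**Claim 2:** There is a permutation $\pi$ of $I$ with $\theta(e_i)=e_{\pi i}$ and $\pi(gi)=\varphi(g)\pi(i)$.

Proof of Claim: We have $\theta(g\cdot f)=\varphi(g)\cdot\theta(f)$ for $f\in L^\infty(X)$. By (2) and (4), the functions invariant under $\operatorname{Stab}(i)$ form the span of $1$ and $e_i$. So the functions invariant under $\Gamma=\varphi(\operatorname{Stab}(i))$ also form a two-dimensional algebra.

By (4), some index has a finite $\Gamma$-orbit. If two indices did, there would be a finite $\Gamma$-invariant set $F$ with $|F|\ge2$. The invariant function $\sum_{j\in F}e_j$ would then take at least three values, which is impossible. So exactly one index $j$ has a finite orbit, and $\theta(e_i)$ is $e_j$ or $1-e_j$. Comparing traces, $\theta(e_i)=e_j$.

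Put $\pi i=j$. The same argument for $\theta^{-1}$ shows that $\pi$ is a permutation, and the equivariance of $\pi$ follows from that of $\theta$. This proves Claim 2.

The elements of $G$ with nonamenable centralizer are exactly those of $K_S\cup K_0$. A subgroup contained in $K_S\cup K_0$ is contained in one of the two factors. So $\varphi$ either preserves both factors or exchanges them. It cannot exchange them, because $K_0$ is finitely generated and $K_S$ is not. Thus $\varphi=\varphi_1\times\varphi_0$.

By Claim 2, $\varphi$ permutes the groups $\operatorname{Stab}(i)$. Intersecting these with the two factors, we see that $\varphi_1$ and $\varphi_0$ satisfy the hypothesis of Lemma 2. Since $S_0$ has no nontrivial automorphism,
$$\varphi=\operatorname{Ad}(g)\circ(\sigma\times\mathrm{id})$$
for some $g\in G$ and $\sigma\in\operatorname{Aut}(S)$.

Replace $\theta$ by $\theta_\sigma^{-1}\circ\operatorname{Ad}(u_g^*)\circ\theta$. Now $\varphi$ is the identity, so $\operatorname{Stab}(\pi i)=\operatorname{Stab}(i)$. By (2), $\pi$ is the identity. Hence $\theta$ fixes $L^\infty(X)$ pointwise.

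As $L^\infty(X)$ is maximal abelian, $\theta(u_g)=w_gu_g$, where $(w_g)$ is a $\mathbb T$-valued cocycle. By Fact B this cocycle is cohomologous to a character of $G$. Since $G$ is perfect, it is a coboundary, and $\theta$ is inner. This finishes the countable case.

Now let $S$ be uncountable. Every element of $N_S$ lies in $N_{S'}$ for some countable $S'\subseteq S$. Let $\mathcal C$ be the family of countably infinite $S'\subseteq S$ with $\theta(N_{S'})=N_{S'}$. By closing off under $\theta$ and $\theta^{-1}$ in $\omega$ steps, we see that each countable subset of $S$ is contained in a member of $\mathcal C$. In particular $\mathcal C$ is directed.

For $S'\in\mathcal C$, the countable case gives
$$\theta\restriction N_{S'}=\operatorname{Ad}(u_{S'})\circ\theta_{\sigma_{S'}}$$
with $u_{S'}\in N_{S'}$ and $\sigma_{S'}\in\operatorname{Aut}(S')$. If $S'\subseteq S''$ are both in $\mathcal C$, apply Theorem 1 to $u_{S''}^*u_{S'}$. It shows that $\sigma_{S''}$ extends $\sigma_{S'}$, and that $u_{S''}$ is a scalar multiple of $u_{S'}$. So $\sigma=\bigcup_{S'\in\mathcal C}\sigma_{S'}$ is an automorphism of $S$, and $\theta=\operatorname{Ad}(u_{S'})\circ\theta_\sigma$ for any $S'\in\mathcal C$. $\square$

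## 2. The applications

Fix a nontrivial countable group $\Lambda$. In this section $T$ is a tree of height $\lambda\in\{\omega,\omega_1\}$ whose levels $T_i$, $i<\lambda$, are countable. We write $|t|$ for the level of a node $t$, and $t\restriction i$ for its predecessor on level $i\le|t|$. A *branch* always means one that meets every level.

Let $V_i$ be the free product of copies $\Lambda_t$ of $\Lambda$, $t\in T_i$. For $i<j$, let $\pi_{ij}:V_j\to V_i$ be the homomorphism that maps each $\Lambda_t$ identically onto $\Lambda_{t\restriction i}$. Inverse systems of length $\omega_1$ with surjective maps and trivial limit go back to Higman and Stone [HS].

We code this system by a diagram $S(T)$. It is the disjoint union of its levels. Level $i$ consists of three disjoint sets: the *points*, a copy of $V_i$; the *labels*, a second copy of $V_i$; and the *arrows*, a copy of $V_i\times V_i$. The relations are as follows.

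- $R_1$ relates an arrow $(a,b)$ to the point $a$ on its level.
- $R_2$ relates an arrow $(a,b)$ to the point $ab$ on its level.
- $R_3$ relates an arrow $(a,b)$ to the label $b$ on its level.
- $R_4$ relates a point $a$ on level $j$ to the point $\pi_{ij}(a)$ on level $i$, for each $i<j$.
- $R_5$ is a strict well-ordering of the set of all labels.

Write $N(T)=N_{S(T)}$. This factor is separable if $\lambda=\omega$, and has density $\aleph_1$ if $\lambda=\omega_1$.

**Lemma 3.** *If $T$ has no branch, then every automorphism of $N(T)$ is inner.*

**Proof:** By the Main Theorem it suffices to show that every $\sigma\in\operatorname{Aut}(S(T))$ is trivial.

The labels form the field of the well-ordering $R_5$, so $\sigma$ fixes each of them. By $R_3$ and $R_1$, it preserves the arrows and the points of each level, and sends the arrow $(a,b)$ to $(\sigma a,b)$. By $R_2$, we have $\sigma(ab)=\sigma(a)b$. So $\sigma$ acts on the points of level $i$ as left multiplication by some $v_i\in V_i$. By $R_4$, we have $\pi_{ij}(v_j)=v_i$ for $i<j$.

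Let $F_i\subseteq T_i$ be the finite set of nodes whose groups occur in the reduced word $v_i$. For $i<j$, every node of $F_i$ lies below some node of $F_j$. Suppose that some $F_i$ is nonempty.

If $\lambda=\omega$, we can climb from a node of $F_i$ through $F_{i+1},F_{i+2},\dots$ and obtain a branch.

If $\lambda=\omega_1$, the nondecreasing sequence of integers $|F_i|$ is constant and positive from some $i_0$ on. For $i_0\le i<j$, the map $t\mapsto t\restriction i$ is then a bijection from $F_j$ onto $F_i$. So the nodes of the sets $F_j$ that lie above a fixed node of $F_{i_0}$ determine a branch.

Both cases contradict the hypothesis. Hence every $v_i$ is trivial. $\square$

The next lemma is standard.

**Lemma 4.** *Let $\theta_d$ be an outer automorphism of a II₁ factor $M_d$, for each $d\in D$, and let $\mathcal U$ be an ultrafilter on $D$. Then $\prod_{\mathcal U}\theta_d$ is an outer automorphism of $\prod_{\mathcal U}M_d$.*

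**Proof:** Let $u_d\in M_d$ be a unitary, and suppose that $\|\theta_d(v)u_d-u_dv\|_2\le\frac12$ for all unitaries $v\in M_d$. Let $w$ be the element of least $\|\cdot\|_2$-norm in the closed convex hull of the elements $\theta_d(v)u_dv^*$. Then $\|w-u_d\|_2\le\frac12$, so $w\neq0$. By uniqueness, $\theta_d(v)w=wv$ for all $v$. So $w^*w$ is a scalar, $w$ is a multiple of a unitary, and $\theta_d$ is inner.

Hence for any unitaries $u_d$ there are unitaries $v_d$ with $\|\theta_d(v_d)u_d-u_dv_d\|_2>\frac12$. Every unitary of the ultraproduct lifts to a family of unitaries, so none implements $\prod_{\mathcal U}\theta_d$. $\square$

Let $\mathcal U$ be an ultrafilter on a set $D$. Call a family $\mathcal B$ of functions from $D$ to $T$ a *$\mathcal U$-branch* if it satisfies the following two conditions.

- For all $b,b'\in\mathcal B$, either $b\le b'$ almost everywhere or $b'\le b$ almost everywhere.
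- For every $\nu:D\to\lambda$ there is $b\in\mathcal B$ with $|b(d)|\ge\nu(d)$ almost everywhere.

Here "almost everywhere" refers to $\mathcal U$.

**Lemma 5.** *If $\mathcal U$ is countably incomplete and $T$ has a $\mathcal U$-branch, then $N(T)^{\mathcal U}$ carries an outer action of $\Lambda$.*

**Proof:** Let $S(T)_i$ be the part of $S(T)$ on the levels $\le i$, and let $N_i=N_{S(T)_i}\subseteq N(T)$.

A node $t\in T_i$ gives an action of $\Lambda$ on $S(T)_i$. For $g\in\Lambda$ and $j\le i$, let $g_j$ be the copy of $g$ in $\Lambda_{t\restriction j}\subseteq V_j$. On level $j$, let $g$ send a point $a$ to $g_ja$, send an arrow $(a,b)$ to $(g_ja,b)$, and fix the labels. This preserves the five relations, and the action is faithful.

By Theorem 1, the induced action $\theta^t$ of $\Lambda$ on $N_i$ is outer. If $t\le t'$, then $\theta^{t'}$ extends $\theta^t$.

Let $\mathcal B$ be a $\mathcal U$-branch. For $b\in\mathcal B$, put
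$$M_b=\prod_{\mathcal U}N_{|b(d)|}\subseteq N(T)^{\mathcal U},\qquad \Theta^b_g=\prod_{\mathcal U}\theta^{b(d)}_g\in\operatorname{Aut}(M_b).$$
If $b\le b'$ almost everywhere, then $M_b\subseteq M_{b'}$ and $\Theta^{b'}$ extends $\Theta^b$.

The algebras $M_b$ cover $N(T)^{\mathcal U}$. To see this, choose $\varepsilon_d>0$ with $\lim_{\mathcal U}\varepsilon_d=0$. Given a bounded family $(a_d)$ in $N(T)$, choose $\nu(d)<\lambda$ with
$$\|a_d-E_{N_{\nu(d)}}(a_d)\|_2<\varepsilon_d,$$
where $E$ denotes the trace-preserving conditional expectation. The class of $(a_d)$ then belongs to $M_b$ as soon as $|b(d)|\ge\nu(d)$ almost everywhere.

So the actions $\Theta^b$ combine into an action $\Theta$ of $\Lambda$ on $N(T)^{\mathcal U}$. Suppose that $g\neq1$ and $\Theta_g=\operatorname{Ad}(u)$. Then $u\in M_b$ for some $b$, so $\Theta^b_g$ is an inner automorphism of $M_b$. This contradicts Lemma 4. $\square$

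It remains to find trees that have no branch but do have a $\mathcal U$-branch.

**Application 1.** (ZFC) *There is a II₁ factor $N$ of density $\aleph_1$ such that every automorphism of $N$ is inner, while $N^{\mathcal U}$ carries an outer action of $\Lambda$ for every free ultrafilter $\mathcal U$ on $\omega$. In particular, $(*)$ is false.*

**Proof:** Let $T$ be an Aronszajn tree in which every node has extensions on all higher levels. Such trees exist in ZFC [Ku]. Let $N=N(T)$. By Lemma 3, all automorphisms of $N$ are inner. The sequence in the following claim is an ascent path in the sense of Laver and Devlin [D].

**Claim:** There are functions $b_\alpha:\omega\to T_\alpha$, for $\alpha<\omega_1$, such that whenever $\alpha<\beta$ we have $b_\alpha(n)<b_\beta(n)$ for all but finitely many $n$.

Proof of Claim: We proceed by recursion. Choose $b_0$ arbitrarily, and let $b_{\alpha+1}(n)$ be any immediate successor of $b_\alpha(n)$.

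For a limit $\beta$, take $\alpha_0<\alpha_1<\cdots$ cofinal in $\beta$. Choose $0=n_0<n_1<\cdots$ such that
$$b_{\alpha_0}(n)<\cdots<b_{\alpha_k}(n)\qquad\text{for all } n\ge n_k .$$
For $n_k\le n<n_{k+1}$, let $b_\beta(n)\in T_\beta$ extend $b_{\alpha_k}(n)$. Then $b_{\alpha_k}(n)<b_\beta(n)$ for all $n\ge n_k$. Each $\alpha<\beta$ lies below some $\alpha_k$, so $b_\beta$ is as required. This proves the Claim.

Every function from $\omega$ to $\omega_1$ is bounded. So $\{b_\alpha:\alpha<\omega_1\}$ is a $\mathcal U$-branch for every free ultrafilter $\mathcal U$ on $\omega$, and Lemma 5 gives the action.

For the last assertion, take $\Lambda=\mathbb Z/2\mathbb Z$. The fixed point algebra of the action has index 2 in $N^{\mathcal U}$. By Goldman's theorem, $N$ has no subfactor of index 2 at all. $\square$

The next two applications use one and the same separable factor. Let $T^*$ be the tree of finite strictly decreasing sequences of ordinals below $\omega^2$, ordered by extension. It has height $\omega$, countable levels and no branch. Put $N^*=N(T^*)$. By Lemma 3, **every automorphism of $N^*$ is inner**.

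If the last entry of a nonempty $t\in T^*$ is $\omega\cdot k+m$, call $w(t)=k$ the *weight* of $t$. Let $\mathfrak T$ be the countable structure consisting of the nonempty nodes with their order, the natural numbers with their order, and the level and weight functions. It satisfies the following first-order statements.

- (a) Every number is the weight of some node.
- (b) If $w(t)\ge1$, then $t$ has extensions of weight $w(t)-1$ on arbitrarily high levels.

For (b), let $w(t)=k+1$ and append $\omega\cdot k+m,\dots,\omega\cdot k+1,\omega\cdot k$ to $t$, with $m$ as large as desired.

**Application 2.** *Let $\mathcal U$ be a free ultrafilter on $\omega$ such that the linear order $\omega^\omega/\mathcal U$ has cofinality $\aleph_1$. Then $(N^*)^{\mathcal U}$ carries an outer action of $\Lambda$. If CH holds, or just $\mathfrak d=\aleph_1$, this is true for every free ultrafilter on $\omega$.*

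**Proof:** Let $(\nu_\xi)_{\xi<\omega_1}$ be cofinal in $\omega^\omega/\mathcal U$. We construct an increasing sequence of nodes $b_\xi$ of the ultrapower $\mathfrak T^{\mathcal U}$, each of nonstandard weight, with $|b_\xi|\ge\nu_\xi$.

Suppose that $b_\eta$ has been chosen for all $\eta<\xi$. Consider the countably many conditions
$$b\ge b_\eta\quad(\eta<\xi),\qquad\qquad w(b)>k\quad(k\in\omega).$$
Finitely many of them are satisfied by the largest $b_\eta$ that they mention, or by (a) if they mention none. Since $\mathfrak T^{\mathcal U}$ is countably saturated, some $b$ satisfies all of them. By (b), choose $b_\xi\ge b$ with $|b_\xi|\ge\nu_\xi$ and $w(b_\xi)=w(b)-1$. This weight is still nonstandard.

Representatives of the $b_\xi$ form a $\mathcal U$-branch of $T^*$, so Lemma 5 applies. For the last assertion, recall that the cofinality of $\omega^\omega/\mathcal U$ is uncountable and at most the dominating number $\mathfrak d$. $\square$

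Shelah [S] proved in ZFC that there is an ultrafilter on a set of size $2^{\aleph_0}$ with the following property.

> Any two elementarily equivalent countable structures in a finite language have isomorphic ultrapowers by this ultrafilter.

Such an ultrafilter is countably incomplete, since otherwise it would not enlarge any countable structure. The proof below finds a branch in a countable model and carries it across an isomorphism. This is the method of Jin and Shelah [JS, Theorem 1].

**Application 3.** (ZFC) *If $\mathcal U$ has the property just stated, then $(N^*)^{\mathcal U}$ carries an outer action of $\Lambda$.*

**Proof:** Let $\mathfrak T'$ be a countable elementary extension of $\mathfrak T$ that contains a nonstandard number.

**Claim:** $\mathfrak T'$ has a chain $B$ of nodes whose levels are cofinal among the numbers of $\mathfrak T'$.

Proof of Claim: List the numbers of $\mathfrak T'$ as $m_0,m_1,\dots$. By (a), choose a node $t_0$ of nonstandard weight. By (b), choose $t_{k+1}\ge t_k$ with $|t_{k+1}|\ge m_k$ and $w(t_{k+1})=w(t_k)-1$. All these weights are nonstandard, so the construction never stops. The set $B=\{t_k:k\in\omega\}$ proves the Claim.

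By Łoś's theorem applied to $(\mathfrak T',B)$, the set $B^{\mathcal U}$ is a chain with cofinal levels in $(\mathfrak T')^{\mathcal U}$. Its image under an isomorphism $(\mathfrak T')^{\mathcal U}\cong\mathfrak T^{\mathcal U}$ is such a chain in $\mathfrak T^{\mathcal U}$. Representatives of its elements form a $\mathcal U$-branch of $T^*$. Now apply Lemma 5. $\square$

**Remarks:** (1) Take $\Lambda=\mathbb Z/2\mathbb Z$. By Application 2, $(*)$ fails for a separable factor under CH. By Application 3, it is a theorem of ZFC that a separable II₁ factor without subfactors of index 2 can be elementarily equivalent to one that has such a subfactor.

(2) Take for $\Lambda$ the group of finitary permutations of $\omega$. Then every finite group acts outerly on each of the ultrapowers above. These ultrapowers therefore have irreducible subfactors of every integer index.

## References

[BO] N. P. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Amer. Math. Soc., 2008.

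[CK] C. C. Chang and H. J. Keisler, *Model theory*, third edition, North-Holland, 1990.

[D] K. J. Devlin, Reduced powers of $\aleph_2$-trees, *Fund. Math.* 118 (1983).

[FH] I. Farah and I. Hirshberg, A rigid hyperfinite type II₁ factor, *Int. Math. Res. Not.* (2020).

[FHS] I. Farah, B. Hart and D. Sherman, Model theory of operator algebras III: elementary equivalence and II₁ factors, *Bull. London Math. Soc.* 46 (2014).

[FM] J. Feldman and C. C. Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras II, *Trans. Amer. Math. Soc.* 234 (1977).

[G] M. Goldman, On subfactors of factors of type II₁, *Michigan Math. J.* 6 (1959).

[HS] G. Higman and A. H. Stone, On inverse systems with trivial limits, *J. London Math. Soc.* 29 (1954).

[IPP] A. Ioana, J. Peterson and S. Popa, Amalgamated free products of weakly rigid factors and calculation of their symmetry groups, *Acta Math.* 200 (2008).

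[J] V. F. R. Jones, Index for subfactors, *Invent. Math.* 72 (1983).

[JS] R. Jin and S. Shelah, The strength of the isomorphism property, *J. Symbolic Logic* 59 (1994).

[KE] S. Kunnawalkam Elayavalli, 50 open problems: ultraproduct II₁ factors, arXiv:2511.20377.

[Ku] K. Kunen, *Set theory*, North-Holland, 1980.

[MKS] W. Magnus, A. Karrass and D. Solitar, *Combinatorial group theory*, Interscience, 1966.

[P1] S. Popa, Cocycle and orbit equivalence superrigidity for malleable actions of $w$-rigid groups, *Invent. Math.* 170 (2007).

[P2] S. Popa, On the superrigidity of malleable actions with spectral gap, *J. Amer. Math. Soc.* 21 (2008).

[PV1] S. Popa and S. Vaes, Strong rigidity of generalized Bernoulli actions and computations of their symmetry groups, *Adv. Math.* 217 (2008).

[PV2] S. Popa and S. Vaes, Unique Cartan decomposition for II₁ factors arising from arbitrary actions of hyperbolic groups, *J. Reine Angew. Math.* 694 (2014).

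[PV3] S. Popa and S. Vaes, W\*-rigidity paradigms for embeddings of II₁ factors, *Comm. Math. Phys.* 395 (2022).

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[S] S. Shelah, Every two elementarily equivalent models have isomorphic ultrapowers, *Israel J. Math.* 10 (1971).
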